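\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\parab}[1]{\medskip\noindent\textbf{#1} }

\title{Averaging Samplers for Unbounded Functions:\\ Optimal Size and Nearly Linear Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit averaging samplers for \emph{subgaussian} functions with the optimal number of samples and a nearly linear number of random bits. Specifically, let $f:\zo^m\to\R$ have subgaussian tails and let $k=\log(1/\delta)$. We generate $t=O(k/\eps^2)$ points from $m+O(t+k\log\log k)$ random bits so that, with probability at least $1-\delta$, the average of $f$ over these points is within $\eps$ of its mean. A different function may be applied to each point.

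For bounded functions an expander walk does this with $m+O(t)$ bits. It fails for subgaussian functions, and B{\l}asiok (2018) asked whether another explicit sampler attains its parameters. Our sampler attains them whenever $\eps\le(\log\log k)^{-1/2}$. For constant $\eps$ it has the requested seed length $O(m+k)$ whenever $m\ge k\log\log k$. We do not settle the remaining case: there our seed is too long by a factor of at most $\log\log k=\log\log\log(1/\delta)$. The best previous overhead was polylogarithmic in $k$.

The method extends to other tails. For doubly exponential tails the overhead drops to $\log^* k$. For subexponential tails and any constant $\alpha>0$, we obtain $O((k/\eps^2)^{1+\alpha})$ samples from $m+O(k+\log(1/\eps))$ bits. This matches the sampler of Xun and Zuckerman for bounded functions.
\end{abstract}

\section{Introduction}

This paper is about estimating the mean of an unbounded function by a plain average over a few pseudorandom points. We treat several classes of tails, and begin with the subgaussian class.

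Let $f:\zo^m\to\R$ satisfy $\Pr_z[|f(z)|>u]\le 2e^{-u^2/2}$ for all $u\ge0$, where $z$ is uniform. An \emph{averaging sampler}~\cite{BR94} maps a seed of $n$ random bits to points $z_1,\dots,z_t\in\zo^m$, without looking at $f$. We want
\[
\Pr\left[\Big|\frac1t\sum_{i=1}^t f(z_i)-\E f\Big|>\eps\right]\le\delta
\]
with both $t$ and $n$ small. Write $k=\log(1/\delta)$. Independent points achieve $t=O(k/\eps^2)$ at a cost of $n=tm$ bits. If $f$ takes values in $[0,1]$, the Chernoff bound for expander walks~\cite{Gil98} gives the much better parameters
\begin{equation}\label{eq:walk}
t=O(k/\eps^2),\qquad n=m+O(k/\eps^2).
\end{equation}
For constant $\eps$ both are optimal. The situation changes when $f$ is unbounded. A walk pays a constant number of bits for each step that it lingers in a small set, however large $f$ is on that set. As a result it does not achieve \eqref{eq:walk} for subgaussian functions (see Appendix~\ref{app:walk}).

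B{\l}asiok~\cite{Bla18} met this obstacle in his optimal streaming algorithm for counting distinct elements. He worked around it by taking medians over groups of samples. He then asked for an explicit subgaussian sampler with $O(k)$ samples and seed length $O(m+k)$ at constant error, and noted that his application needs only doubly exponential tails. Agrawal~\cite{Agr19} built samplers for subgaussian and subexponential functions from extractors for the Kullback--Leibler divergence, and listed B{\l}asiok's question as open. For a related sampler that preserves moment generating functions, see Meka~\cite{Mek17}.

Our results advance this line of work in two directions. The first keeps the number of samples optimal. The shortest seed we know of in this regime comes from the generator of Gopalan, Kane and Meka~\cite{GKM18} for generalized halfspaces. It preserves the tail probabilities of every sum $\sum_i f_i(z_i)$, and so for constant $\eps$ it gives $O(k)$ samples from $O((m+k)\log^2(m+k))$ bits. We reduce the seed length to $m+O(k\log\log k)$, and to $m+O(k\log^*k)$ for doubly exponential tails.

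The second direction keeps the seed length optimal up to a constant factor. Here Agrawal's samplers take $\mathrm{poly}(k,1/\eps)$ samples. For bounded functions, Xun and Zuckerman~\cite{XZ25} later brought this down to $O((k/\eps^2)^{1+\alpha})$ for any constant $\alpha>0$. We prove the same bound for all subexponential functions.

All of these results come from one reduction to the bounded case. Each sample receives its own domain, and that domain is shrunk in stages. Every stage discards the largest remaining values of $f$ while keeping the mean. A stage fails on some of the samples, but the previous stage has already capped the values that these samples can take. Later stages fail more often and their failures cost less, so the total error is a convergent series. Composing samplers to shrink a domain is a standard idea~\cite{GW97,RVW00,Mek17,Bla18}, and \cite{XZ25} combines it with almost bounded independence. Shrinking gradually while the amount of independence grows goes back to~\cite{CRSW13,KMN11} and is also used in~\cite{GKM18}. What we add is the use of private domains to truncate $f$, and the accounting that charges each failure to the preceding cap.

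\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. For a function $f$ on a finite set, $\E f$ is its mean under the uniform distribution. Throughout, $0<\eps\le1$, $0<\delta<1$ and $k=\max\{4,\lceil\log(1/\delta)\rceil\}$. We assume that $m$ is even, adding an ignored bit if necessary.

\begin{definition}[Strong sampler]
Let $\F$ be a class of real functions on $\zo^m$. A map from $n$-bit seeds to tuples $(z_1,\dots,z_t)\in(\zo^m)^t$ is a \emph{strong $(\delta,\eps)$-sampler for $\F$} if for all $f_1,\dots,f_t\in\F$,
\[
\Pr\left[\Big|\sum_{i=1}^t\big(f_i(z_i)-\E f_i\big)\Big|>\eps t\right]\le\delta .
\]
It is \emph{explicit} if $z_i$ can be computed from the seed and $i$ in time $\mathrm{poly}(n)$.
\end{definition}

The guarantee is unchanged when a constant is added to $f_i$, so it makes no difference whether tail conditions are imposed before or after centering. We describe tails by their quantiles.

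\begin{definition}[Tail profile]
A \emph{tail profile} is a nondecreasing function $Q$ on the positive integers with $1\le Q(a)\le 2a$. The class $\F_Q$ consists of all $f:\zo^m\to\R$ such that $\Pr_z[|f(z)|>Q(a)]\le2^{-a}$ for every $a\ge1$.
\end{definition}

We use three classes of functions. Each is contained in $\F_Q$ for the profile shown.
\begin{center}
\begin{tabular}{lll}
subexponential & $\Pr[|f|>u]\le2e^{-u}$ & $Q(a)=2a$\\
subgaussian & $\Pr[|f|>u]\le2e^{-u^2/2}$ & $Q(a)=2\sqrt a$\\
doubly exponential & $\Pr[|f|>u]\le\exp(-e^u)$ & $Q(a)=1+\ln a$
\end{tabular}
\end{center}
Splitting according to the events $Q(a)<|f|\le Q(a+1)$ shows that every $f\in\F_Q$ satisfies
\begin{equation}\label{eq:moments}
\E|f|\le8,\qquad \E f^2\le48,\qquad
\E\big[|f|\cdot1_{|f|>Q(b)}\big]\le\sum_{a\ge b}2(a+1)2^{-a}=4(b+2)2^{-b}.
\end{equation}

We rely on three known constructions. For an undirected regular multigraph, $\lambda$ denotes the norm of its random walk matrix on the functions of mean zero.

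\begin{fact}[Expanders]\label{fact:exp}
There is an integer $c_0$ such that for every even $d$ and every integer $s\ge1$ there is an undirected $2^{c_0s}$-regular multigraph on $\zo^d$ with $\lambda\le2^{-s}$. Neighbors can be computed in time $\mathrm{poly}(d,s)$.
\end{fact}

These are powers of the Margulis--Gabber--Galil graphs; see \cite[Theorem 8.2]{HLW06}.

\begin{fact}[Samplers for bounded functions]\label{fact:guv}
There is a constant $c_1$ such that for all integers $d,L,b\ge1$ there is a polynomial time computable map $S:\zo^{3d+L+1}\times\zo^{d'}\to\zo^d$ with $d'\le c_1(b+\log(d+L))$ and the following properties.
\begin{enumerate}
\item For each $y$, the point $S(x,y)$ is uniform when $x$ is uniform.
\item For each $T:\zo^d\to[0,1]$, we have $\Pr_x\big[\,|\E_yT(S(x,y))-\E T|>2^{-b}\big]\le2^{-L}$.
\end{enumerate}
\end{fact}

Indeed, \cite[Theorem 1.5]{GUV09} gives an extractor for sources of length $2d+L+1$ and min-entropy $2d$, with $d$ output bits, error $2^{-b}$ and seed length $d'$. As observed in~\cite{Zuc97}, fewer than $2^{2d}$ source strings can overestimate $\E T$ by more than $2^{-b}$, and likewise for underestimates. This is property 2. Adding an independent uniform $d$-bit string to the output gives property 1 and preserves property 2.

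\begin{fact}[Small-bias strings~\cite{AGHP92}]\label{fact:bias}
For every $N$ and $0<\beta\le1/2$ there is a generator of $N$ bits with seed length $O(\log(N/\beta))$ such that, for every $s$, any $s$ output bits take any given value with probability within $\beta$ of $2^{-s}$. Each output bit can be computed in time polynomial in the seed length.
\end{fact}

Fix an even integer $c\ge\max\{16,3c_0,3c_1\}$ and put $A=4c$. The stages of our reduction are governed by the following sequence.

\begin{definition}[Ladder]
A \emph{ladder} is a sequence of integers $b_0>b_1>\dots>b_R\ge A$, with $R\ge1$, such that $Ab_j\le b_{j-1}\le2^{b_j}$ for $1\le j\le R$. Set $b_{-1}=Ab_0$. For a tail profile $Q$, the \emph{caps} and the \emph{cost} of the ladder are
\[
U_j=Q(b_{j-1})\quad(0\le j\le R),\qquad \Gamma=\sum_{j=0}^{R-1}\frac{U_j}{b_j}.
\]
\end{definition}

All our ladders are produced by one rule. Take integers $B\ge A$ and $b_0\ge AB$, and an integer-valued function $\psi$ with $\psi(b)\le b/A$ for $b\ge AB$. Put
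\begin{equation}\label{eq:rule}
b_j=\max\{B,\psi(b_{j-1})\}\qquad\text{for as long as }b_{j-1}\ge AB .
\end{equation}
The rule stops with $R\ge1$ and $B\le b_R<AB$, and it guarantees $Ab_j\le b_{j-1}$. Only the condition $b_{j-1}\le2^{b_j}$ has to be checked separately.

\section{Sample-Optimal Samplers for Subgaussian Functions}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
For all $m$, $\eps$ and $\delta$ there is an explicit strong $(\delta,\eps)$-sampler for subgaussian functions on $\zo^m$ with
\[
t=O(k/\eps^2)\qquad\text{and}\qquad n=m+O\big(k/\eps^2+k\log\log k\big).
\]
The implied constants are absolute.
\end{theorem}

A few comments come before the proof.

\parab{Optimality of the parameters} Functions into $[0,1]$ are subgaussian, so the lower bounds of Canetti, Even and Goldreich~\cite{CEG95} apply. For small $\eps$ and $\delta$ and a large enough domain, they give $t=\Omega(k/\eps^2)$ and $n\ge m+k-\log t-O(1)$. The number of samples in Theorem~\ref{thm:main} is therefore optimal. For constant $\eps$, the seed length is optimal up to a constant factor when $m\ge k\log\log k$.

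\parab{What remains open} The theorem gives exactly the parameters \eqref{eq:walk} when $\eps\le(\log\log k)^{-1/2}$. For constant $\eps$ and $k\log\log k\gg m$ it falls short of B{\l}asiok's question by a factor of at most $\log\log k$. That factor is the number of stages in our reduction. Each stage uses a fresh seed of $\Theta(k)$ bits, and we do not know how to share these seeds.

\parab{Comparison with generators for halfspaces} The generator of~\cite{GKM18} approximates the whole distribution of the sum, whereas we only bound its tails. Its seed length also depends only polylogarithmically on $1/\eps$, so it is shorter than ours when $\eps$ is very small. Theorem~\ref{thm:main} is aimed at constant or slowly decreasing $\eps$. Section~\ref{sec:other} gives a sampler whose seed length is logarithmic in $1/\eps$.

\parab{Comparison with a single truncation} One could discard the values of $f$ above $O(\sqrt{k+\log t})$, which occur with probability at most $\delta$, and apply \eqref{eq:walk} to the rest. For constant $\eps$ this costs $O(k^2)$ samples and $m+O(k^2)$ bits. A lower cap is exceeded by some of the samples with probability more than $\delta$. So one must bound how many samples exceed each cap, and this is the job of the ladder.

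\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sampler works in two steps. It first replaces the domain of each $f_i$ by a small one, on which $f_i$ is essentially bounded. It then picks one point from each small domain by an expander walk. The two steps are described by the next two claims, which are proved in Sections~\ref{sec:tails} and~\ref{sec:walk}.

\begin{claim}\label{claim:tails}
Let $Q$ be a tail profile and let $b_0,\dots,b_R$ be a ladder with cost $\Gamma$ and last cap $U=U_R$. Suppose that
\begin{equation}\label{eq:cond}
\frac{200\,\Gamma b_0}{\eps}\le t\le2^{b_0}\qquad\text{and}\qquad 2^{b_R}\ge\frac{100(\Gamma+U^2)}{\eps}.
\end{equation}
Then a seed of $m+O(Rb_0)$ bits determines maps $\Phi_1,\dots,\Phi_t:\zo^{cb_R}\to\zo^m$, computable in time polynomial in the seed length, with the following property. For all $f_1,\dots,f_t\in\F_Q$, with probability at least $1-2^{-b_0/2}$ there are functions $g_i:\zo^{cb_R}\to[-2U,2U]$ with $\E g_i=0$ and $\E g_i^2\le49$ such that
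\begin{equation}\label{eq:approx}
\left|\sum_{i=1}^t\big(f_i(\Phi_i(y_i))-\E f_i\big)-\sum_{i=1}^tg_i(y_i)\right|\le\frac{\eps t}2
\qquad\text{for all }y_1,\dots,y_t .
\end{equation}
\end{claim}

\begin{claim}\label{claim:walk}
Let $y_1,\dots,y_t$ be a random walk from a uniform vertex of an undirected regular multigraph with $\lambda\le1/4$. Let $g_1,\dots,g_t$ be functions on the vertices with $\E g_i=0$, $\E g_i^2\le\sigma^2$ and $|g_i|\le V$. Then for every $\eta>0$,
\[
\Pr\left[\Big|\sum_{i=1}^tg_i(y_i)\Big|\ge\eta t\right]\le2\exp\left(-\frac{\eta^2t}{12\sigma^2+4V\eta}\right).
\]
\end{claim}

Assume both claims and let $Q(a)=2\sqrt a$. We choose an absolute constant $B_0\ge A$, and then an absolute constant $C$, both large. Set
\[
B=B_0+\lceil2\log(1/\eps)\rceil,\qquad t=\lceil Ck/\eps^2\rceil,\qquad b_0=\max\{2k+2,\lceil\log t\rceil,AB\},
\]
and apply rule \eqref{eq:rule} with $\psi(b)=\lceil b^{2/3}\rceil$. For large $B_0$ and all $b\ge AB$ we have
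\begin{equation}\label{eq:psi}
\log b\le\psi(b)\le b/A,\qquad Q(b)\le2\psi(b)^{3/4},\qquad Q(b)\le2\sqrt b .
\end{equation}
The first of these shows that the rule produces a ladder. Also $\psi(b)\le b^{3/4}$ in this range, so $R=O(\log\log b_0)$.

We check \eqref{eq:cond}. By \eqref{eq:psi}, $U_0\le2\sqrt{Ab_0}$ and $U_j\le2b_j^{3/4}$ for $j\ge1$. Since $b_j\ge A^{R-j}B$ and $B\ge A\ge64$,
\[
\Gamma\le\frac2{\sqrt B}+\sum_{l\ge1}2(A^lB)^{-1/4}\le2,\qquad U\le2(AB)^{3/4}.
\]
We have $2^{B/2}\ge1/\eps$, and for large $B_0$ also $2^{B/2}\ge100(2+4(AB)^{3/2})$. As $b_R\ge B$, this gives the second condition of \eqref{eq:cond}. The first holds for large $C$, because $b_0=O(k+\log(1/\eps)+\log C)$. Note also that $U\eps=O(1)$, with a constant that does not depend on $C$.

The sampler draws the maps $\Phi_i$ of Claim~\ref{claim:tails}. Independently, it draws a walk $y_1,\dots,y_t$ on the graph of Fact~\ref{fact:exp} with $d=cb_R$ and $s=2$. It outputs $z_i=\Phi_i(y_i)$.

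The functions $g_i$ exist except with probability $2^{-b_0/2}\le\delta/2$. Fix a seed for which they do. By \eqref{eq:approx}, the sampler errs only if $|\sum_ig_i(y_i)|>\eps t/2$. By Claim~\ref{claim:walk} with $\sigma^2=49$, $V=2U$ and $\eta=\eps/2$, this has probability at most
\[
2\exp\left(-\frac{\eps^2t}{4(588+4U\eps)}\right)\le\frac\delta2
\]
when $C$ is large.

The seed length is $m+O(Rb_0)+cb_R+O(t)$, where $b_0=O(k+\log(1/\eps))$. If $\log(1/\eps)\le k$ then $Rb_0=O(k\log\log k)$. Otherwise $Rb_0=O(\log^2(1/\eps))=O(t)$. This completes the proof.
\end{proof}

\subsection{Removing the Tails}\label{sec:tails}

This subsection proves Claim~\ref{claim:tails}. We define the maps, bound the probability that a stage fails on one sample, and then count the failures.

\parab{The maps} For each sample $i$ and each stage $0\le j\le R$ we define a map $\Phi_{i,j}:\zo^{cb_j}\to\zo^m$. Let $\Phi_{i,-1}$ be the identity on $\zo^m$. Different stages use independent seeds.

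Stage $0$ is common to all samples. Take the graph of Fact~\ref{fact:exp} on $\zo^m$ with $s=3b_0$, and repeat its edges to make the degree $2^{cb_0}$. Choose a uniform vertex $x_0$ and let $\Phi_{i,0}(y)$ be its $y$-th neighbor.

For $1\le j\le R$, let $S_j$ be the map of Fact~\ref{fact:guv} with $d=cb_{j-1}$, $L=b_{j-1}$ and $b=b_j$. Its first argument has at most $n_j=4cb_{j-1}$ bits. Since $b_{j-1}\le2^{b_j}$ and $b_j\ge c+1$, its second argument has at most
\[
c_1\big(b_j+\log(c+1)+\log b_{j-1}\big)\le3c_1b_j\le cb_j
\]
bits. After padding with ignored bits, $S_j$ maps $\zo^{n_j}\times\zo^{cb_j}$ to $\zo^{cb_{j-1}}$. Draw a string of $tn_j$ bits from Fact~\ref{fact:bias} with $\beta=2^{-20cb_0}$, and cut it into blocks $x_{1,j},\dots,x_{t,j}\in\zo^{n_j}$. Define
\[
\Phi_{i,j}(y)=\Phi_{i,j-1}\big(S_j(x_{i,j},y)\big).
\]

Finally, let $\Phi_i=\Phi_{i,R}$. Because $t\le2^{b_0}$, each stage $j\ge1$ uses $O(b_0)$ random bits. The whole seed has $m+O(Rb_0)$ bits, and $\Phi_i$ can be evaluated in polynomial time.

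\parab{The effect of one stage} Fix $f_1,\dots,f_t\in\F_Q$ and let $\bar f_i=f_i\cdot1_{|f_i|\le U}$. The \emph{tests} for sample $i$ at stage $j$ are the following functions from $\zo^m$ to $[0,1]$:
\[
\frac12\Big(1+\frac{\bar f_i}U\Big),\qquad\frac{\bar f_i^{\,2}}{U^2},\qquad\text{and}\qquad1_{|f_i|>U_l}\quad\text{for }j<l\le R .
\]
There are $R-j+2\le b_j$ of them, since $b_j\ge A^{R-j+1}$. We say that sample $i$ \emph{survives stage $j$} if it survives all earlier stages and
\begin{enumerate}
\item[(a)] $|\E(T\circ\Phi_{i,j})-\E(T\circ\Phi_{i,j-1})|\le2^{-b_j}$ for each of its tests $T$ at stage $j$, and
\item[(b)] $|f_i(\Phi_{i,j}(y))|\le U_j$ for every $y$.
\end{enumerate}
A test at stage $j$ is also a test at every earlier stage. So if sample $i$ survives stage $j$, each such test satisfies
\begin{equation}\label{eq:drift}
|\E(T\circ\Phi_{i,j})-\E T|\le\sum_{l=0}^j2^{-b_l}\le2\cdot2^{-b_j}.
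\end{equation}

\begin{lemma}[The first stage]\label{lem:first}
With probability at least $1-2\cdot2^{-b_0}$, every sample survives stage $0$.
\end{lemma}

\begin{proof}
For a test $T$, the average of $T$ over the neighbors of $x_0$ has mean $\E T$ and variance at most $\lambda^2\le2^{-6b_0}$. By Chebyshev's inequality, it violates (a) with probability at most $2^{-4b_0}$. There are at most $tb_0\le2^{2b_0}$ tests in all.

A random neighbor of a uniform vertex is uniform. Hence the expected number of $y$ that violate (b) for sample $i$ is at most $2^{cb_0}2^{-Ab_0}\le2^{-3b_0}$. A union bound over the tests and the samples gives a failure probability of at most $2\cdot2^{-2b_0}$.
\end{proof}

\begin{lemma}[A later stage]\label{lem:later}
Let $1\le j\le R$, and fix the seeds of all stages before $j$. If sample $i$ survives stage $j-1$, then it survives stage $j$ for all but a fraction $p_j=2^{-b_{j-1}/2}$ of the values of $x_{i,j}$.
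\end{lemma}

\begin{proof}
Let $x_{i,j}$ be uniform. Apply property 2 of Fact~\ref{fact:guv} to the functions $T\circ\Phi_{i,j-1}$. It shows that (a) fails with probability at most $b_j2^{-b_{j-1}}$.

For (b), recall that $U_j=Q(b_{j-1})$ and that $1_{|f_i|>U_j}$ is a test at stage $j-1$. By \eqref{eq:drift}, the function $|f_i\circ\Phi_{i,j-1}|$ exceeds $U_j$ on at most a fraction $3\cdot2^{-b_{j-1}}$ of its domain. By property 1 of Fact~\ref{fact:guv}, each of the $2^{cb_j}$ points $S_j(x_{i,j},y)$ is uniform in that domain. The total failure probability is therefore at most
\[
\big(b_j+3\cdot2^{cb_j}\big)2^{-b_{j-1}}\le2^{cb_j+2-b_{j-1}}\le2^{-b_{j-1}/2},
\]
where the last step uses $b_{j-1}\ge4cb_j$.
\end{proof}

\parab{Counting the failures} For $j\ge1$, let $F_j$ be the number of samples that survive stage $j-1$ but not stage $j$. We bound $F_j$ through a binomial moment, as in~\cite{SSS95}. As the stages proceed the blocks $x_{i,j}$ get shorter, so a seed of the same length makes more of them nearly independent. This compensates for the growth of $p_j$.

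\begin{lemma}\label{lem:count}
For each $1\le j\le R$, with probability at least $1-2\cdot2^{-b_0}$,
\[
F_j\le\frac{4b_0}{b_{j-1}}+e\,t\,2^{-b_{j-1}/4}.
\]
\end{lemma}

\begin{proof}
Fix the seeds of the earlier stages. By Lemma~\ref{lem:later} there are fixed sets $X_1,\dots,X_t\subseteq\zo^{n_j}$, each of density at most $p=p_j$, such that $F_j$ is the number of $i$ with $x_{i,j}\in X_i$. (The set $X_i$ is empty if sample $i$ has already failed.) Put
\[
q=\lceil4b_0/b_{j-1}\rceil,\qquad h=q+\lfloor et\sqrt p\rfloor .
\]
It suffices to bound $\Pr[F_j\ge h]$, and we may assume $q\le t$.

Any $q$ blocks contain $qn_j\le16cb_0+4cb_{j-1}\le20cb_0$ bits. By Fact~\ref{fact:bias}, they take any given value with probability at most $2\cdot2^{-qn_j}$. So any $q$ specified samples all fail with probability at most $2p^q$. Markov's inequality for $\binom{F_j}q$ now gives
\[
\Pr[F_j\ge h]\le\frac{2\binom tqp^q}{\binom hq}\le2\Big(\frac{etp}h\Big)^q\le2p^{q/2}=2\cdot2^{-qb_{j-1}/4}\le2\cdot2^{-b_0}.
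\]
Here we used $\binom tq\le(et/q)^q$, $\binom hq\ge(h/q)^q$ and $h\ge et\sqrt p$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:tails}]
The events of Lemmas~\ref{lem:first} and~\ref{lem:count} all hold except with probability $2(R+1)2^{-b_0}\le2b_02^{-b_0}\le2^{-b_0/2}$. Assume that they hold. Call a sample \emph{clean} if it survives stage $R$. Define $g_i=f_i\circ\Phi_i-\E(f_i\circ\Phi_i)$ for clean samples, and $g_i=0$ for the others.

Suppose that sample $i$ is clean. By (b) we have $|f_i\circ\Phi_i|\le U$. Hence $|g_i|\le2U$ and $f_i\circ\Phi_i=\bar f_i\circ\Phi_i$. Apply \eqref{eq:drift} to the first two tests, and use \eqref{eq:moments} and \eqref{eq:cond}. This gives
\[
\E g_i^2\le\E\bar f_i^{\,2}+2U^22^{-b_R}\le49
\]
and
\[
|\E(f_i\circ\Phi_i)-\E f_i|\le4U2^{-b_R}+4(b_{R-1}+2)2^{-b_{R-1}}\le5U2^{-b_R}\le0.05\,\eps .
\]
So the clean samples contribute at most $0.05\,\eps t$ to the left side of \eqref{eq:approx}.

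Now suppose that sample $i$ survives stage $j-1$ but not stage $j$. The image of $\Phi_i$ lies inside the image of $\Phi_{i,j-1}$, on which $|f_i|\le U_{j-1}$. Whatever the later stages do, this sample contributes at most $U_{j-1}+8\le9U_{j-1}$. By Lemma~\ref{lem:count}, the samples that are not clean contribute at most
\[
9\sum_{j=1}^RU_{j-1}F_j\le9\sum_{j=0}^{R-1}\frac{U_j}{b_j}\Big(4b_0+e\,t\,b_j2^{-b_j/4}\Big)\le9\,\Gamma\big(4b_0+t2^{-b_R}\big).
\]
The last step holds because $b_j\ge Ab_R\ge64$ for $j<R$, and so $eb_j2^{-b_j/4}\le2^{-b_j/8}\le2^{-b_R}$. By \eqref{eq:cond} the right side is at most $0.18\,\eps t+0.09\,\eps t$. The two contributions together are less than $\eps t/2$.
\end{proof}

\subsection{A Bernstein Bound for Expander Walks}\label{sec:walk}

It remains to prove Claim~\ref{claim:walk}. Bounds of this form are known, starting with Lezaud~\cite{Lez98}. We include a short proof that allows a different function at each step. It follows Healy~\cite{Hea08} in tracking the components of a vector parallel and perpendicular to the constants. It bounds the exchange between the two components by a second moment, as Chung, Lam, Liu and Mitzenmacher~\cite{CLLM12} do.

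\begin{proof}[Proof of Claim~\ref{claim:walk}]
Use the inner product $\langle u,v\rangle=\E[uv]$ on functions of a vertex, and let $M$ be the random walk operator. Fix $r>0$ with $rV\le1/2$, and let $P_i$ be multiplication by $e^{rg_i}$. For $|x|\le1/2$ we have $e^x\le1+x+x^2$ and $|e^x-1|\le2|x|$. Therefore
\[
\langle\one,P_i\one\rangle\le1+r^2\sigma^2,\qquad\|P_i\one-\one\|\le2r\sigma,\qquad\|P_i\|\le2 .
\]
Put $w_0=\one$ and $w_i=MP_iw_{i-1}$. Let $\mu_i=\langle\one,w_i\rangle\ge0$ and $\nu_i=\|w_i-\mu_i\one\|$. Then $\mu_t=\E\exp(r\sum_ig_i(y_i))$. The operator $M$ fixes $\one$ and shrinks the perpendicular component by a factor of at least $4$, so
\[
\mu_i\le(1+r^2\sigma^2)\mu_{i-1}+2r\sigma\,\nu_{i-1},\qquad
\nu_i\le\tfrac14\big(2r\sigma\,\mu_{i-1}+2\nu_{i-1}\big).
\]
It follows that $\mu_i+4r\sigma\nu_i\le(1+3r^2\sigma^2)(\mu_{i-1}+4r\sigma\nu_{i-1})$. Since $\mu_0=1$ and $\nu_0=0$, we get $\mu_t\le\exp(3r^2\sigma^2t)$.

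Take $r=\eta/(6\sigma^2+2V\eta)$, so that $rV\le1/2$ and $3r\sigma^2\le\eta/2$. Markov's inequality gives $\Pr[\sum_ig_i(y_i)\ge\eta t]\le e^{-r\eta t/2}$. The same argument applies to the functions $-g_i$.
\end{proof}

\subsection{Other Tail Classes}\label{sec:other}

Claim~\ref{claim:tails} holds for every tail profile, and other ladders give other trade-offs. Lighter tails allow a steeper ladder, and hence fewer stages. The next theorem covers the class that arises in~\cite{Bla18}. Its proof is in Appendix~\ref{app:doubly}.

\begin{theorem}\label{thm:doubly}
For all $m$, $\eps$ and $\delta$ there is an explicit strong $(\delta,\eps)$-sampler for functions on $\zo^m$ with doubly exponential tails, with $t=O(k/\eps^2)$ and $n=m+O(k/\eps^2+k\log^*k)$.
\end{theorem}

If we allow slightly more samples, then a constant number of stages suffices, even for subexponential tails. The next theorem is proved in Appendix~\ref{app:subexp}.

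\begin{theorem}\label{thm:subexp}
Fix a constant $0<\alpha\le1$. For all $m$, $\eps$ and $\delta$ there is an explicit strong $(\delta,\eps)$-sampler for subexponential functions on $\zo^m$ with
\[
t=O\big((k/\eps^2)^{1+\alpha}\big)\qquad\text{and}\qquad n=m+O\big(k+\log(1/\eps)\big).
\]
The same holds for subgaussian functions. The implied constants depend only on $\alpha$.
\end{theorem}

\begin{thebibliography}{99}
\small
\bibitem{Agr19} R. Agrawal. Samplers and extractors for unbounded functions. In \emph{APPROX/RANDOM}, 2019. arXiv:1904.08391.
\bibitem{AGHP92} N. Alon, O. Goldreich, J. H{\aa}stad and R. Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.
\bibitem{BR94} M. Bellare and J. Rompel. Randomness-efficient oblivious sampling. In \emph{FOCS}, 1994.
\bibitem{Bla18} J. B{\l}asiok. Optimal streaming and tracking distinct elements with high probability. In \emph{SODA}, 2018. arXiv:1804.01642.
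\bibitem{CEG95} R. Canetti, G. Even and O. Goldreich. Lower bounds for sampling algorithms for estimating the average. \emph{Information Processing Letters}, 53(1), 1995.
\bibitem{CRSW13} L. E. Celis, O. Reingold, G. Segev and U. Wieder. Balls and bins: smaller hash families and faster evaluation. \emph{SIAM Journal on Computing}, 42(3), 2013.
\bibitem{CLLM12} K.-M. Chung, H. Lam, Z. Liu and M. Mitzenmacher. Chernoff--Hoeffding bounds for Markov chains: generalized and simplified. In \emph{STACS}, 2012.
\bibitem{Gil98} D. Gillman. A Chernoff bound for random walks on expander graphs. \emph{SIAM Journal on Computing}, 27(4), 1998.
\bibitem{GW97} O. Goldreich and A. Wigderson. Tiny families of functions with random properties: a quality-size trade-off for hashing. \emph{Random Structures \& Algorithms}, 11(4), 1997.
\bibitem{GKM18} P. Gopalan, D. M. Kane and R. Meka. Pseudorandomness via the discrete Fourier transform. \emph{SIAM Journal on Computing}, 47(6), 2018.
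\bibitem{GUV09} V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{Journal of the ACM}, 56(4), 2009.
\bibitem{Hea08} A. Healy. Randomness-efficient sampling within $\mathrm{NC}^1$. \emph{Computational Complexity}, 17, 2008.
\bibitem{HLW06} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS}, 43(4), 2006.
\bibitem{KMN11} D. M. Kane, R. Meka and J. Nelson. Almost optimal explicit Johnson--Lindenstrauss families. In \emph{APPROX/RANDOM}, 2011.
\bibitem{Lez98} P. Lezaud. Chernoff-type bound for finite Markov chains. \emph{Annals of Applied Probability}, 8(3), 1998.
\bibitem{Mek17} R. Meka. Explicit resilient functions matching Ajtai--Linial. In \emph{SODA}, 2017. arXiv:1509.00092.
\bibitem{RVW00} O. Reingold, S. Vadhan and A. Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders and extractors. In \emph{FOCS}, 2000.
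\bibitem{SSS95} J. P. Schmidt, A. Siegel and A. Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM Journal on Discrete Mathematics}, 8(2), 1995.
\bibitem{XZ25} Z. Xun and D. Zuckerman. Near-optimal averaging samplers and matrix samplers. In \emph{CCC}, 2025. arXiv:2411.10870.
\bibitem{Zuc97} D. Zuckerman. Randomness-optimal oblivious sampling. \emph{Random Structures \& Algorithms}, 11(4), 1997.
\end{thebibliography}

\appendix

\section{A Subgaussian Function That Defeats an Expander Walk}\label{app:walk}

B{\l}asiok observed that walks of constant degree are not subgaussian samplers (see~\cite{Bla18,Agr19}). Here is a quantitative example.

Take any undirected $D$-regular graph on $\zo^m$ and an integer $16\le a<m$. Choose $2^{m-a-1}$ vertices and add one neighbor of each. The resulting set $Z$ has density between $2^{-a-1}$ and $2^{-a}$, and every vertex of $Z$ has a neighbor in $Z$. The function $f=\sqrt a\cdot1_Z$ is subgaussian, because $2^{-a}\le e^{-a/2}$, and $\E f\le1$.

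Start a walk of length $t$ at a uniform vertex. Its first $\lceil3t/\sqrt a\,\rceil$ vertices all lie in $Z$ with probability at least $2^{-a-1}D^{-3t/\sqrt a}$. In that case the average of $f$ along the walk is at least $3$. For constant $D$ and $a=\lceil t^{2/3}\rceil<m$, this probability is $2^{-O(t^{2/3})}$. So on a large domain the walk needs $t=\Omega(k^{3/2})$ steps, even for $\eps=1$.

\section{Doubly Exponential Tails}\label{app:doubly}

\begin{proof}[Proof of Theorem~\ref{thm:doubly}]
Repeat the proof of Theorem~\ref{thm:main} with $Q(a)=1+\ln a$ and $\psi(b)=\lceil(\log b)^2\rceil$. For large $B_0$, the inequalities \eqref{eq:psi} hold for all $b\ge AB$. Apart from the bound on $R$, these are the only properties of $Q$ and $\psi$ used in that proof. Now $\psi(\psi(b))\le\log b$ for all large $b$, so $R=O(\log^*b_0)$. Hence $Rb_0=O(k\log^*k+t)$, which gives the stated seed length.
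\end{proof}

\section{Subexponential Tails with a Linear Seed}\label{app:subexp}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Let $Q(a)=2a$. The class $\F_Q$ contains both the subexponential and the subgaussian functions. Put $W=k/\eps^2$. Increasing $k$ by a constant if necessary, we may assume that $W$ is larger than any given constant depending on $\alpha$. Set
\[
t=\lceil W^{1+\alpha}\rceil,\qquad G=\lceil W^{\alpha/20}\rceil,\qquad B=\lceil10\log W\rceil,\qquad b_0=\max\{2k+2,AB\},
\]
and apply rule \eqref{eq:rule} with $\psi(b)=\lceil b/G\rceil$. The rule applies because $G\ge2A$. It produces a ladder because $b_0\le W^2\le2^B$. Every step except possibly the last divides $b_j$ by at least $G/2$, so $R=O(1/\alpha)$.

For all $0\le j\le R$ we have $U_j=2b_{j-1}\le2Gb_j$. Hence $\Gamma\le2GR$ and $U\le2GAB$, and both are at most $W^{\alpha/10}$. Also $b_0=O(k+\log(1/\eps))$, so $b_0/\eps=O(W)$. Together with $1/\eps\le W$ and $2^{b_R}\ge W^{10}$, these bounds give \eqref{eq:cond}. Claim~\ref{claim:tails} therefore provides maps $\Phi_i$ from $m+O(k+\log(1/\eps))$ random bits, and the functions $g_i$ exist except with probability $\delta/2$. Their domain is $\zo^d$ with $d=cb_R=O(\log W)$.

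A walk would now cost too many bits. As in~\cite{XZ25}, we use almost bounded independence instead. Let $q$ be the least even integer with $q\ge4(k+2)/(\alpha\log W)$. Then $q\le k$. Draw $td$ bits from Fact~\ref{fact:bias} with $\beta=(t2^d)^{-q}$, cut them into $y_1,\dots,y_t\in\zo^d$, and output $z_i=\Phi_i(y_i)$. This takes $O(q\log W)=O(k+\log(1/\eps))$ further random bits.

Fix the functions $g_i$. If the $y_i$ were independent and uniform, symmetrization and Khintchine's inequality would give $\E(\sum_ig_i(y_i))^q\le(16qtU^2)^{q/2}$. The expansion of the $q$-th power has $t^q$ terms. Each is at most $(2U)^q$ in absolute value and depends on at most $qd$ bits. Passing to the small-bias string thus changes the expectation by at most $t^q2^{qd}\beta(2U)^q=(2U)^q$. Consequently
\[
\Pr\left[\Big|\sum_{i=1}^tg_i(y_i)\Big|>\frac{\eps t}2\right]\le2\left(\frac{64qU^2}{\eps^2t}\right)^{q/2}\le2\big(64W^{-4\alpha/5}\big)^{q/2}\le2W^{-\alpha q/4}\le\frac\delta2 .
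\]
The theorem follows from \eqref{eq:approx}.
\end{proof}

\end{document}
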